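\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{main-theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
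\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\modp}[1]{\langle #1\rangle_{m}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title{Nef divisors on $\M_{0,n}$ from the KZ connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any simple Lie algebra and any level, we attach a divisor on $\M_{0,n}$ to every monodromy invariant subspace of a space of conformal blocks, and we prove that it is nef over $\CC$. The whole space gives the conformal block divisor. Fedorchuk's second family of nef divisors comes from invariant lines for $\fso_m$ at level two. We also prove that conformal block divisors are nef in characteristic $p$ outside an explicit finite set of primes, which depends only on the Lie algebra and the level.
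\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We use the Knizhnik--Zamolodchikov (KZ) connection to construct a family $\mathcal D_3$ of nef divisors on $\M_{0,n}$. It contains all conformal block divisors, as well as the two families $\mathcal D_1$ and $\mathcal D_2$ studied by Fedorchuk in \cite{Fed13}. The latter are indexed by tuples of integers $d=(d_1,\dots,d_n)$ with sum divisible by $m$, and consist of the divisors
\begin{align*}
D(d,m)&=\sum_i \modp{d_i}\modp{-d_i}\,\psi_i-\sum_I\modp{d(I)}\modp{-d(I)}\,\Delta_I &&(m\geq 2),\\
E(d,m)&=D(d,m)+m\Bigl(\sum_{m\mid d_i}\psi_i-\sum_{m\mid d(I)}\Delta_I\Bigr) &&(m\geq 3).
\end{align*}
Fedorchuk showed that they are nef in every characteristic by writing them as effective sums of boundary divisors. Up to scale, $\mathcal D_1$ is the family of type A level one conformal block divisors. He left open both the geometric interpretation of $\mathcal D_2$ and the positivity of general conformal block divisors in positive characteristic.

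We extend these nefness results to all Lie algebras and levels. Fix a simple Lie algebra $\g$, a level $\ell$, and weights $\lambda_1,\dots,\lambda_n$ of level at most $\ell$. Near each boundary divisor $\Delta_I$, the unitary local system $\bV$ of conformal blocks is an orthogonal sum of \emph{channels} $\bV_{I,\mu}$, indexed by the weight $\mu$ at the node. Write $h(\mu)$ for the conformal weight of $\mu$, and $\Pi_{I,\mu}$ for the projection to $\bV_{I,\mu}$.

\begin{main-theorem}\hfill
\begin{enumerate}
\item Let $\bU\subset \bV$ be any local subsystem, with orthogonal projection $\Pi_{\bU}$. Then
\[
D(\bU)=\rk(\bU)\sum_i h(\lambda_i)\psi_i-\sum_I\sum_\mu h(\mu)\tr(\Pi_{\bU}\Pi_{I,\mu})\,\Delta_I
\]
is nef on $\M_{0,n}$ over $\CC$.
\item The divisor $D(\bV)$ is the conformal block divisor. If $m\nmid 2d_i$ for all $i$, then $E(d,m)=2mD(\bU)$ for a rank one subsystem $\bU$ of $\fso_m$ level two conformal blocks.
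\item The conformal block divisor is nef in every characteristic $p\nmid r^\vee(\ell+h^\vee)$. Here $h^\vee$ is the dual Coxeter number of $\g$, and $r^\vee\in\{1,2,3\}$ is its lacing number.
\end{enumerate}
\end{main-theorem}

These statements are Theorem \ref{T:main}, Proposition \ref{P:E}, and Theorem \ref{T:charp}. The members of $\mathcal D_2$ not covered by (2) are boundary restrictions of those that are. Thus every orthogonal decomposition of $\bV$ breaks the conformal block divisor into nef summands, and $\mathcal D_2$ is one instance of this. Conformal embeddings and simple currents give further instances; see Examples \ref{E:embedding} and \ref{E:current}.

In characteristic zero, conformal block divisors are base-point-free by Fakhruddin \cite{Fak}. Each of them therefore stays base-point-free modulo almost all primes, but this gives no control of the exceptional primes as $n$ grows. The characteristic-free method of \cite{Fed13} was applied to other level one divisors by Mukhopadhyay \cite{Muk}, and to divisors defined by functions on abelian groups in \cite{Fed14}. Intersection numbers with F-curves do not suffice to decide nefness, since counterexamples to the F-conjecture have now been given in every characteristic \cite{F0,Fp}.

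The proofs rest on two observations.
\begin{enumerate}
\item A horizontal conformal block defines a square-integrable Schechtman--Varchenko form $\eta=\Phi^{-1}\omega$, and the fiber integral of $\log|\Phi|^2\,|\eta|^2$ is plurisubharmonic.
\item By the KZ equation, the base ideal of the conformal block linear system is stable under differentiation. So its leading $p$-adic term along a curve in characteristic $p$ does not depend on how the curve is locally lifted.
\end{enumerate}
The forms in (1) are from \cite{SV}. Their square-integrability, and the resulting flat metric, are due to Ramadas \cite{Ram} for $\fsl_2$ and to Belkale \cite{Bel} in general; we rederive this because we need estimates that are uniform near the boundary. Our logarithmic integral is analogous to the potential of a biextension metric, whose semipositivity is discussed by Hain \cite{Hain}. Observation (2) uses the Taylor expansion that turns a connection into a crystal \cite{BO}.

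We do not prove that the divisors in $\mathcal D_3$ are effective sums of boundary divisors, as \cite{Fed13} does for $\mathcal D_1$ and $\mathcal D_2$. We also do not settle Part (1) of the theorem in positive characteristic, or Part (3) at the excluded primes.

\subsection{Notation}
Let $n\geq 4$ and $[n]=\{1,\dots,n\}$. We label a boundary divisor of $\M_{0,n}$ by the side not containing $n$. Thus $\Delta_I$ is indexed by $I\subset[n-1]$ with $2\leq |I|\leq n-2$, and
\begin{equation}\label{E:relation}
\psi_i+\psi_n=\sum_{I\ni i}\Delta_I \qquad (i<n).
\end{equation}
The Picard group of $\M_{0,n}$ is the same over $\ZZ$ and over every field. We put $d(I)=\sum_{i\in I}d_i$, and $\modp{a}\in\{0,\dots,m-1\}$ is the residue of $a$. We place the last marked point at $\infty$ and write $\Conf$ for the space of distinct points $z_1,\dots,z_{n-1}\in\CC$.

The invariant form on $\g$ is normalized so that long roots have square $2$, and $\rho$ is the half-sum of positive roots. Let $P_\ell$ be the set of dominant weights of level at most $\ell$, where $\ell\geq1$. For $\mu\in P_\ell$, we denote by $V_\mu$ the simple $\g$-module, by $\mu^*$ the dual weight, and by $H_\mu=\bigoplus_{k\geq0}H_\mu[k]$ the integrable level $\ell$ module, graded by depth so that $H_\mu[0]=V_\mu$. For an arbitrary weight $\nu$ and any $I\subset[n-1]$, set
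\[
\kappa=\ell+h^\vee,\qquad h(\nu)=\frac{(\nu,\nu+2\rho)}{2\kappa},\qquad e_I(\nu)=h(\nu)-\sum_{i\in I}h(\lambda_i),\qquad e=e_{[n-1]}(\lambda_n^*).
\]
For an $(N,0)$-form $\eta$, we write $|\eta|^2=(\sqrt{-1})^{N^2}\eta\wedge\bar\eta$.

\section{Two positivity criteria}

The first criterion is arithmetic. Setting $z_1=0$ and $z_2=1$, we view $M_{0,n}$ over $\ZZ_{(p)}$ as an open subscheme of affine space with coordinates $z_3,\dots,z_{n-1}$. All line bundles on it are trivial.

\begin{lemma}[Differential criterion]\label{L:differential}
Let $g_1,\dots,g_M$ be sections of a line bundle $L$ on $\M_{0,n}$ over $\ZZ_{(p)}$, with no common zero on $M_{0,n}$ in characteristic zero. Suppose that the ideal $\fa\subset \cO(M_{0,n})$ they generate is stable under all $\partial/\partial z_i$. Then $L$ has non-negative degree on every complete irreducible curve in characteristic $p$ that meets $M_{0,n}$.
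\end{lemma}

\begin{proof}
Trivialize $L$ on $M_{0,n}$. Let $B$ be the normalization of such a curve over an algebraically closed field $k$, and let $R$ be a Cohen ring with residue field $k(B)$. Choose $a\in M_{0,n}(R)$ lifting the generic point of $B$. The ideal $\fa(a)\subset R$ is non-zero, say $\fa(a)=p^cR$. Any other lift has the form $a+py$, and
\[
g_j(a+py)-g_j(a)=\sum_{\mathbf q\neq0}\frac{p^{|\mathbf q|}}{\mathbf q!}\,y^{\mathbf q}\,(\partial^{\mathbf q}g_j)(a).
\]
This series converges because $g_j$ is a regular function. We have $\partial^{\mathbf q}g_j\in\fa$, and $p^{|\mathbf q|}/\mathbf q!\in p\ZZ_{(p)}$ for $\mathbf q\ne0$, also when $p=2$. So the right-hand side lies in $p^{c+1}R$. Hence $c$ and the elements
\[
\bar g_j=p^{-c}g_j(a)\bmod p\ \in k(B)
\]
do not depend on $a$. They are not all zero. We regard them as rational sections of $L|_B$ and show that they are regular.

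Given $b\in B$, lift an affine neighborhood of $b$ to a smooth scheme over the Witt vectors of $k$. Let $R_b$ be the $p$-adic completion of its local ring at $b$. The completed localization of $R_b$ at $(p)$ is a Cohen ring for $k(B)$, so we may identify it with $R$. Since $R_b/p=\cO_{B,b}$ injects into $R/p$, we have $R_b\cap p^cR=p^cR_b$.

By smoothness of $\M_{0,n}$, its $\cO_{B,b}$-point lifts to an $R_b$-point, and we may use this point as $a$. Let $\xi$ be a local generator of $L$ at the image of $b$. Then $(g_j/\xi)(a)\in R_b\cap p^cR=p^cR_b$, so $\bar g_j\in\cO_{B,b}\,\xi$. Thus $L|_B$ has a non-zero section.
\end{proof}

The second criterion is Hodge-theoretic.

\begin{lemma}[Subharmonicity criterion]\label{L:subharmonic}
Let $Y$ be a smooth projective family of $N$-dimensional varieties over a disc with coordinate $z$, and let $Z\subset Y$ be a relative simple normal crossing divisor. Let $\Phi$ be a meromorphic function on $Y$ that is invertible off $Z$, and let $\widetilde\omega$ be a holomorphic section of $\Omega^N_Y(\log Z)$. Suppose that $\Theta=\Phi^{-1}\widetilde\omega$ is closed, and that its restriction $\eta_z$ to each fiber is square-integrable. Then $\int_{Y_z}|\eta_z|^2$ is constant, and
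\[
u(z)=\int_{Y_z}\log|\Phi|^2\,|\eta_z|^2
\]
is subharmonic.
\end{lemma}

\begin{proof}
The case $N=0$ is clear, so let $N\geq1$. Being square-integrable, $\eta_z$ is holomorphic on $Y_z$. Recall that holomorphic forms on a smooth projective variety inject into the cohomology of any dense Zariski open subset.

\emph{Step 1: A closed holomorphic extension.}
Since $\Theta$ is closed, the class of $\eta_z$ in $H^N(Y_z\setminus Z)$ is flat. The kernel of $H^N(Y_z)\to H^N(Y_z\setminus Z)$ is a subvariation of Hodge structure with no $(N,0)$-part. Its orthogonal complement for a polarization is flat, contains $H^{N,0}$, and injects into $H^N(Y_z\setminus Z)$. So $\eta_z$ is already flat in $H^N(Y_z)$. In particular, its norm is constant.

Consider the exact sequence
\[
0\to dz\wedge\Omega^{N-1}_{\mathrm{rel}}\to\Omega^N_Y\to\Omega^N_{\mathrm{rel}}\to0 .
\]
The obstruction to lifting $\eta$ to $\Omega_Y^N$ is the $(N-1,1)$-part of its Gauss--Manin derivative, which vanishes. Let $\Theta'$ be a holomorphic lift. Then $d\Theta'=dz\wedge\eta'$, where the holomorphic form $\eta'_z$ represents that derivative. Hence $d\Theta'=0$. For each component $F$ of $Z$, write $\Theta'|_F=dz\wedge\sigma_F$, where $\sigma_F(z)$ is a holomorphic $(N-1)$-form on $F_z$.

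\emph{Step 2: Given $z_0$, we can arrange that $\sigma_F(z_0)=0$ whenever $\ord_F\Phi<0$.}
Let $Z'$ be the union of the components of $Z$ with $\ord\Phi\geq0$, and let $F$ range over the remaining ones. On $Y\setminus Z'$, the form $\Theta$ is a logarithmic form multiplied by a function vanishing on every $F$. So it is holomorphic there, and it pulls back to zero on every $F\setminus Z'$.

Write $\Theta'-\Theta=dz\wedge\sigma$ on $Y\setminus Z'$. Then $\sigma(z_0)$ is closed. Its class in $H^{N-1}(Y_{z_0}\setminus Z')$ restricts to the class of $\sigma_F(z_0)$ on each $F_{z_0}\setminus Z'$. Deligne's splitting $\bigoplus I^{a,b}$ of a mixed Hodge structure is functorial. Moreover, for a smooth variety the summand $I^{N-1,0}$ of $H^{N-1}$ consists of the holomorphic forms on a smooth compactification; see \cite[Chapters 3 and 4]{PS}. Therefore the $I^{N-1,0}$-component of $[\sigma(z_0)]$ is a holomorphic form $\tau_0$ on $Y_{z_0}$ that restricts to $\sigma_F(z_0)$ for every $F$.

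Extend $\tau_0$ to a family $\tau$ of holomorphic forms on the fibers. The form $\Theta'-dz\wedge\tau$ is again a closed holomorphic lift of $\eta$, and it has the required property.

\emph{Step 3: Conclusion.}
The function $u$ is the pushforward of the current $\log|\Phi|^2\,|\Theta'|^2$, and the form $|\Theta'|^2$ is smooth and closed. By the Poincar\'e--Lelong formula, the Laplacian of $u$ is a positive constant times the smooth function
\[
\sum_{F\subset Z}\ord_F(\Phi)\int_{F_z}|\sigma_F(z)|^2 .
\]
By Step 2 it is non-negative at $z_0$, which was arbitrary.
\end{proof}

\section{Conformal block divisors in positive characteristic}\label{S:charp}

Let $\VV=\VV(\lambda_1,\dots,\lambda_n)$ be the bundle of coinvariants on $\M_{0,n}$ attached to $\g$, $\ell$, and $\lambda_i\in P_\ell$. The \emph{conformal block divisor} is $c_1(\VV)$. We use the following standard facts; see \cite{TUY}, \cite[Chapter 7]{BK}, and \cite{Fak}.

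\begin{enumerate}
\item[(C1)] The bundle $\VV$ is defined over $\QQ$, and it is a quotient of the trivial bundle with fiber $\bigotimes_iV_{\lambda_i}$.

\item[(C2)] Over $\Conf$, the subbundle $\VV^*\subset(\bigotimes_iV_{\lambda_i})^*\otimes\cO$ is preserved by the KZ connection
\[
d-\frac1\kappa\sum_{i<j<n}\Omega_{ij}\dlog(z_i-z_j),
\]
where $\Omega_{ij}$ is the Casimir tensor acting in the factors $i$ and $j$. We denote by $\bV$ the local system of horizontal sections of $\VV^*$. They are translation invariant and homogeneous of degree $e$.

\item[(C3)] We have $\VV|_{\Delta_I}\simeq\bigoplus_{\mu\in P_\ell}\VV(\lambda_I,\mu^*)\boxtimes\VV(\mu,\lambda_{[n]\setminus I})$. Correspondingly, $\bV=\bigoplus_\mu\bV_{I,\mu}$ on a punctured neighborhood of $\Delta_I$. Near a general point of $\Delta_I$, write $z_i=z_0+x\zeta_i$ for $i\in I$. Then $\bV_{I,\mu}$ is spanned by the \emph{sewings}
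\begin{equation}\label{E:sewing}
\sum_{k\geq0}x^{e_I(\mu)+k}\sum_b s'(-\otimes b^*)\,s''(b\otimes-)
\end{equation}
of horizontal blocks $s'$ and $s''$ on the two components. Here $b$ and $b^*$ run over dual bases of $H_\mu[k]$ and $H_{\mu^*}[k]$. The expansion remains valid when currents are inserted on either component.

\item[(C4)] Fix $o\in\M_{0,n}$. Let $\cT=\{I: o\in\Delta_I\}$, and let $x_I$ be a local equation of $\Delta_I$. A trivialization of $\psi_n$ near $o$ determines the $z_i$ up to translation, and $z_i-z_j$ is a unit times $\prod_{I\ni i,j}x_I$. Near $o$, the decompositions in (C3) have a common refinement $\bV=\bigoplus_{\vec\mu}\bV_{\vec\mu}$, indexed by $\vec\mu=(\mu_I)_{I\in\cT}$. Every section of $\bV_{\vec\mu}$ is $\prod_{I\in\cT} x_I^{e_I(\mu_I)}$ times a holomorphic section of $\VV^*$.
\end{enumerate}

\begin{theorem}\label{T:charp}
If $p\nmid r^\vee\kappa$, then $c_1(\VV)$ is nef on $\M_{0,n}$ in characteristic $p$, for all $n$ and all $\lambda_1,\dots,\lambda_n\in P_\ell$.
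\end{theorem}

\begin{proof}
By (C3), the restriction of $c_1(\VV)$ to a boundary divisor is a sum of pullbacks of conformal block divisors with the same $\g$ and $\ell$. This identity of classes holds in every characteristic. By induction on $n$, it suffices to consider curves meeting $M_{0,n}$. We may assume that $r=\rk\VV$ is positive.

Give each $V_{\lambda_i}$ its Weyl lattice. In a Chevalley basis,
\[
\Omega=\Omega^0+\sum_\alpha\tfrac{(\alpha,\alpha)}2\,e_\alpha\otimes e_{-\alpha},
\]
where $\Omega^0$ acts on a product of vectors of weights $\nu$ and $\nu'$ by $(\nu,\nu')$. The pairing of a root with a weight lies in $\frac1{r^\vee}\ZZ$, and so does $(\alpha,\alpha)/2$. Hence the operators $\kappa^{-1}\bigl(\Omega_{ij}-(\lambda_i,\lambda_j)\bigr)$ are defined over $\ZZ_{(p)}$. The connection built from them differs from the KZ connection by a scalar form, so it also preserves $\VV^*$.

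By (C1), the Pl\"ucker coordinates of $\VV^*$ form a vector $g=(g_j)$ of sections of $\det\VV$ with no common zero over $\QQ$. Scale $g$ so that it is defined over $\ZZ_{(p)}$ and is non-zero modulo $p$. Taking the $r$th exterior power of the connection, we obtain on $M_{0,n}$
\[
\partial g/\partial z_i=B_i\,g+\phi_i\,g ,
\]
where $B_i$ is a matrix of regular functions over $\ZZ_{(p)}$ and $\phi_i$ is a regular function over $\QQ$. This equation shows that $\phi_ig$ is $p$-integral. Since $g\not\equiv0\pmod p$ and the special fiber is integral, $\phi_i$ is $p$-integral too. So the ideal generated by the $g_j$ is stable under $\partial/\partial z_i$, and Lemma \ref{L:differential} applies.
\end{proof}

\section{Divisor family $\mathcal D_3$}\label{S:D3}

From now on we work over $\CC$.

\begin{definition}\label{D:DU}
A flat positive definite Hermitian metric on $\bV$ is \emph{admissible} if the decomposition $\bV=\bigoplus_\mu\bV_{I,\mu}$ is orthogonal for every $I$. Given such a metric and a local subsystem $\bU\subset\bV$ of rank $r$, set
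\[
w_I(\mu)=\tr(\Pi_\bU\Pi_{I,\mu}).
\]
This number is constant along $\Delta_I$ because both projections are flat. We have $w_I(\mu)\geq0$ and $\sum_\mu w_I(\mu)=r$. The family $\mathcal D_3$ consists of the $\RR$-divisors
\begin{equation}\label{E:DU}
\begin{aligned}
D(\bU)&=r\sum_{i=1}^nh(\lambda_i)\psi_i-\sum_I\sum_\mu w_I(\mu)h(\mu)\,\Delta_I\\
&=re\,\psi_n-\sum_I\sum_\mu w_I(\mu)e_I(\mu)\,\Delta_I,
\end{aligned}
\end{equation}
together with their pullbacks to factors of boundary strata. The two expressions agree by \eqref{E:relation}.
\end{definition}

For $\bU=\bV$ we have $w_I(\mu)=\rk\bV_{I,\mu}$, and \eqref{E:DU} is Fakhruddin's formula for $c_1(\VV)$ \cite{Fak}. In general,
\[
c_1(\VV)=D(\bU)+D(\bU^\perp).
\]
This does not usually come from a splitting of the globally generated bundle $\VV$. Indeed, $\Pi_\bU$ can mix channels whose conformal weights differ by an integer, and it then has poles along the boundary.

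\begin{theorem}\label{T:main}
Let $\g$, $\ell$, and $\lambda_1,\dots,\lambda_n\in P_\ell$ be arbitrary. Then:
\begin{enumerate}
\item[(a)] $\bV$ has an admissible metric.
\item[(b)] For every admissible metric and every local subsystem $\bU\subset\bV$, the class $D(\bU)$ contains a closed positive current with locally bounded potentials. In particular, $D(\bU)$ is nef.
\end{enumerate}
\end{theorem}

The theorem also holds for semisimple $\g$; see Remark \ref{R:semisimple}. Before proving it, we locate $\mathcal D_2$ inside $\mathcal D_3$ and give further examples.

Let $m\geq3$. The embedding $\fso_m\subset\fsl_m$ is \emph{conformal}: on level one modules of $\fsl_m$, which have level two for $\fso_m$, the two Sugawara actions agree. (For $m=3$ we mean $\fsl_2$ at level four, and for $m=4$ we mean $\fsl_2\oplus\fsl_2$ at levels $(2,2)$.) Let $\widetilde H_a$, for $a\in\ZZ/m$, be the level one module with top $\bigwedge^a\CC^m$. Its branching is as follows \cite{KW}.
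\begin{itemize}
\item If $2a\neq0$, then $\widetilde H_a$ is irreducible under $\widehat{\fso}_m$.
\item If $a=m/2$, then $\widetilde H_a$ is the sum of two modules, whose tops are the two halves of $\bigwedge^{m/2}\CC^m$.
\item $\widetilde H_0=H_+\oplus H_-$, where $H_+$ is the vacuum module and $H_-$ has conformal weight $1$. The involution $\vartheta(X)=-X^T$ of $\fsl_m$ acts on $H_\pm$ by $\pm1$.
\end{itemize}
Suppose that $m\mid\sum d_i$ and that $m\nmid 2d_i$ for all $i$. Let $\bV$ be the local system for $\fso_m$ at level two with $V_{\lambda_i}=\bigwedge^{\modp{d_i}}\CC^m$. The level one blocks of $\fsl_m$ for the modules $\widetilde H_{d_i}$ have rank one. They restrict to a rank one subsystem $\bU(d)\subset\bV$.

\begin{prop}\label{P:E}
For every admissible metric, $E(d,m)=2m\,D(\bU(d))$.
\end{prop}

\begin{proof}
For $a\neq0$, every summand of $\widetilde H_a$ has conformal weight $\modp{a}\modp{-a}/2m$. A generator $s$ of $\bU(d)$ is a sewing along $\widetilde H_{d(I)}$ near $\Delta_I$. Hence the two sides have the same coefficients of $\psi_i$, and of $\Delta_I$ when $m\nmid d(I)$.

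Suppose $m\mid d(I)$. Splitting the sum \eqref{E:sewing} according to $\widetilde H_0=H_+\oplus H_-$ gives the channel decomposition $s=s_++s_-$. The coefficient of $-\Delta_I$ in $D(\bU(d))$ is $\|s_-\|^2/\|s\|^2$, and we must show that it equals $1/2$.

Twisting by $\vartheta$ exchanges $\widetilde H_a$ and $\widetilde H_{-a}$ and commutes with $\widehat{\fso}_m$. Twist the factor $s'$ in \eqref{E:sewing} by $\vartheta$ and leave $s''$ alone. The result is $s_+-s_-$. This section therefore generates $\bU(d')$, where $d'$ is obtained from $d$ by changing the signs of the $d_i$ with $i\in I$.

Now pick $i\in I$ and $j\in[n-1]\setminus I$. Along $\Delta_{\{i,j\}}$, the line $\bU(d)$ lies in the channels given by summands of $\widetilde H_{d_j+d_i}$, and $\bU(d')$ lies in those given by summands of $\widetilde H_{d_j-d_i}$. These two modules have no common summand, because $d_j+d_i\not\equiv\pm(d_j-d_i)\pmod m$. So the two lines are orthogonal there, and hence everywhere. Thus $s_++s_-$ is orthogonal to $s_+-s_-$, which gives $\|s_+\|=\|s_-\|$.
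\end{proof}

Every $E(d,m)$ is the pullback of some $E((1,\dots,1),m)$ to a factor of a boundary stratum. So Theorem \ref{T:main} recovers the nefness of all of $\mathcal D_2$ over $\CC$.

\begin{example}[Conformal embeddings]\label{E:embedding}
Let $\g\subset\fsl_m$ be any conformal embedding, for instance $\fsl_q$ acting on $\operatorname{Sym}^2\CC^q$ or on $\bigwedge^2\CC^q$. Choose a simple $\g$-submodule of each $\bigwedge^{\modp{d_i}}\CC^m$ so that the level one block has non-zero restriction. This restriction spans a subsystem $\bU$, and Theorem \ref{T:main} says that
\[
D(d,m)-2m\sum_I\epsilon_I\Delta_I
\]
is nef. Here $\epsilon_I\geq 0$ is the $w_I$-average of the depths at which the $\widehat\g$-summands of $\widetilde H_{d(I)}$ begin.
\end{example}

\begin{example}[Simple currents]\label{E:current}
Take $\g=\fsl_2$ and $\ell=2q$ with $q$ even. Let $\lambda_{n-1}=\lambda_n=q$, and let all other $\lambda_i$ be even. In the ribbon category of level $\ell$ modules, $H_{2q}$ is invertible, has trivial twist, has trivial double braiding with even weights, and fixes $H_q$. Joining the last two points by a strand labelled $2q$ therefore defines a flat involution $\sigma$ of $\bV$. We normalize it to be the identity for the weights $(0,q,q)$.

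The involution sends $\bV_{I,\mu}$ to $\bV_{I,2q-\mu}$ if $n-1\in I$, and it preserves $\bV_{I,\mu}$ otherwise. Let $\chi(\mu)=\pm1$ be its value on the one-dimensional space with weights $(\mu,q,q)$, for $\mu$ even. Computing $\tr\sigma$ for $n=4$ in two ways shows that $\chi$ is a character of the even part of the fusion ring. Such a character has $\chi(2)=1+2\cos(2\pi a/\kappa)$ for an integer $a$. Since $4\nmid\kappa$, this forces $\chi(2)=-1$, and so $\chi(\mu)=(-1)^{\mu/2}$.

Put $\chi_I=\prod_{i\in I}\chi(\lambda_i)$ and
\[
D^\sigma=\sum_ih(\lambda_i)\psi_i-h(q)\sum_{I\ni n-1}\Delta_I-\sum_{I\subset[n-2]}\chi_I\sum_{\mu\text{ even}}\chi(\mu)h(\mu)\rk\VV(\lambda_I,\mu)\,\Delta_I .
\]
Averaging an admissible metric over $\sigma$ gives an admissible metric for which $(1\pm\sigma)/2$ are orthogonal projections. The two eigenspaces of $\sigma$ then have divisors $\frac12(c_1(\VV)\pm D^\sigma)$, in some order. Hence both $c_1(\VV)+D^\sigma$ and $c_1(\VV)-D^\sigma$ are nef.
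\end{example}

The proof of Theorem \ref{T:main} uses the following forms.

\begin{construction}[Schechtman--Varchenko forms]\label{C:SV}
We may assume $\bV\neq0$. Then
\[
\sum_{i<n}\lambda_i-\lambda_n^*=\sum_{a\in A}\alpha_a
\]
is a sum of $N=|A|$ simple roots, with repetitions allowed. Introduce a new point $z_a$ for each $a\in A$, and put $\cN=[n-1]\sqcup A$. Set $\gamma_i=\lambda_i$ and $\gamma_a=-\alpha_a$, and let $\gamma_J=\sum_{u\in J}\gamma_u$ for $J\subset\cN$. Define
\[
\Phi=\prod_{\{u,v\}\subset\cN}(z_u-z_v)^{(\gamma_u,\gamma_v)/\kappa}.
\]
Since $h(-\alpha_a)=0$, we have
\begin{equation}\label{E:exponent}
\frac1\kappa\sum_{\{u,v\}\subset J}(\gamma_u,\gamma_v)=e_I(\gamma_J),\qquad\text{where } I=J\cap[n-1].
\end{equation}
In particular, $\Phi$ is homogeneous of degree $e$.

Let $v_i\in V_{\lambda_i}$ be a highest weight vector for $i<n$, and let $v_n\in V_{\lambda_n}$ be a lowest weight vector. Let $f_a$ be the Chevalley generator of weight $-\alpha_a$. For a conformal block $s$, consider the correlation function of currents
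\[
\omega_s=\Bigl\langle s,\ \prod_{a\in A}f_a(z_a)\ v_1\otimes\dots\otimes v_n\Bigr\rangle\bigwedge_{a\in A}dz_a .
\]
Explicitly, its coefficient is a sum over all ways to distribute $A$ into ordered strings, one for each $i<n$. A string $(a_1,\dots,a_k)$ at $i$ replaces $v_i$ by
\[
\frac{f_{a_1}\cdots f_{a_k}v_i}{(z_{a_1}-z_{a_2})\cdots(z_{a_{k-1}}-z_{a_k})(z_{a_k}-z_i)};
\]
see \cite{ATY,Bel}. The iterated residues of $\omega_s$ recover $s$ on $\bigotimes_{i<n}V_{\lambda_i}\otimes v_n$. Since $s$ is $\g$-invariant, $\omega_s\neq0$ for $s\neq0$.

Replacing each $dz_a/(z_a-z_u)$ by $\dlog(z_a-z_u)$ extends $\omega_s$ to a logarithmic $N$-form $\widetilde\omega_s$ in all the variables. Schechtman and Varchenko \cite[\S7]{SV} proved that
\[
\kappa\,\dlog\Phi\wedge\widetilde\omega_s=\sum_{i<j<n}\dlog(z_i-z_j)\wedge\widetilde\omega_{\Omega_{ij}s}.
\]
Thus $\Phi^{-1}\widetilde\omega_s$ is closed if $s$ is horizontal. For a local section $s$ of $\bV$, we set
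\[
\eta_s=\Phi^{-1}\omega_s,\qquad \|s\|^2=\int_{\CC^A}|\eta_s|^2,\qquad u_s=\int_{\CC^A}\log|\Phi|^2\,|\eta_s|^2 .
\]
\end{construction}

\begin{prop}\label{P:potential}
These integrals converge, and the following hold.
\begin{enumerate}
\item The function $\|s\|^2$ is locally constant on $\Conf$, and $u_s$ is plurisubharmonic.
\item Near any $o\in\M_{0,n}$, the decomposition $\bV=\bigoplus\bV_{\vec\mu}$ is orthogonal for $\|\cdot\|$.
\item If $s=\sum s_{\vec\mu}$ in this decomposition, then
\[
u_s-\sum_{\vec\mu}\|s_{\vec\mu}\|^2\sum_{I\in\cT}e_I(\mu_I)\log|x_I|^2
\]
is bounded near $o$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:main}]
The metric $\|\cdot\|$ is admissible by Proposition \ref{P:potential}(1) and (2). This proves (a).

Any other admissible metric has the form $\|T\,\cdot\,\|$, with $T$ flat, self-adjoint, and positive. The channels are orthogonal for both metrics, so they are preserved by $T^2$, and hence by $T$. The divisor of $\bU$ for the new metric is therefore the divisor of $T\bU$ for $\|\cdot\|$. So it suffices to prove (b) for $\|\cdot\|$.

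Let $u=\sum_ju_{s_j}$, where $s_1,\dots,s_r$ is a local orthonormal basis of $\bU$. This is the trace of a Hermitian form on $\bU$, so it is a single-valued plurisubharmonic function on $\Conf$. It is translation invariant. Since both $s_j$ and $\Phi$ are homogeneous of degree $e$, we have
\[
u(cz)=u(z)+re\log|c|^2\qquad(c\in\CC^\times).
\]
The quotient of $\Conf$ by translations is the complement of the zero section in $\psi_n^{-1}$ over $M_{0,n}$. So $u$ defines a semipositive metric on $re\,\psi_n$ over $M_{0,n}$. By \eqref{E:DU}, the induced metric on $D(\bU)$ has local weight
\[
u-\sum_{I\in\cT}\sum_\mu w_I(\mu)e_I(\mu)\log|x_I|^2
\]
near $o$. This function is plurisubharmonic off the boundary. It is bounded by Proposition \ref{P:potential}(3), because $w_I(\mu)=\sum_j\|\Pi_{I,\mu}s_j\|^2$. Hence it extends across the boundary as a bounded plurisubharmonic function. Such weights restrict to subharmonic weights on the normalization of any curve, including a curve in the boundary. Thus $D(\bU)$ is nef.
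\end{proof}

It remains to prove Proposition \ref{P:potential}. Let $\pi\colon\M_{0,n+N}\to\M_{0,n}$ forget the points in $A$, and work over a neighborhood of $o$ as in (C4). The boundary divisors upstairs are $\Delta_J$, with $J\subsetneq\cN$ and $|J|\geq2$. We write $y_J$ for a local equation of $\Delta_J$, and $I=J\cap[n-1]$.

There are two kinds of $J$ to consider. If $I\in\cT$, then $\Delta_J$ lies over $\Delta_I$, and we call $J$ \emph{vertical}. If $|I|\leq1$ or $I=[n-1]$, then $\Delta_J$ dominates $\M_{0,n}$, and we call $J$ \emph{horizontal}. We extend any $\vec\mu$ by setting
\[
\mu_\emptyset=0,\qquad\mu_{\{i\}}=\lambda_i,\qquad\mu_{[n-1]}=\lambda_n^*.
\]
By \eqref{E:exponent}, the order of $\Phi$ along $\Delta_J$ is $e_I(\gamma_J)$ if $I\neq[n-1]$. If $I=[n-1]$, then the points outside $J$ go to infinity, and by homogeneity the order is $e_I(\gamma_J)-e$. Set
\[
\Phi_{\vec\mu}=\Phi\Big/\prod_{I\in\cT}x_I^{e_I(\mu_I)}.
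\]
Since $\pi^*\Delta_I$ is reduced, in all cases
\begin{equation}\label{E:ordPhi}
\ord_{\Delta_J}\Phi_{\vec\mu}=h(\gamma_J)-h(\mu_I).
\end{equation}

\begin{lemma}\label{L:order}
Let $s$ be a non-zero section of $\bV_{\vec\mu}$. Let $o_J\in\QQ$ be the order of $\eta_s$ along $\Delta_J$, as a multivalued section of the relative logarithmic canonical bundle of $\pi$. Then $o_J\geq0$. Moreover, $o_J>0$ unless $J$ is vertical and $\gamma_J=\mu_I$.
\end{lemma}

\begin{proof}
We use Kac's inequality \cite[Proposition 11.4]{Kac}: if $\nu$ is a weight of $H_\mu[k]$, then
\begin{equation}\label{E:Kac}
k+h(\mu)-h(\nu)\geq0,\quad\text{with equality only if $k=0$ and $\nu=\mu$.}
\end{equation}
We compute at a general point of $\Delta_J$. Let $k$ be the least depth at which $\gamma_J$ is a weight of $H_{\mu_I}$.

\emph{Case 1: $J$ is vertical.}
Insert the currents into \eqref{E:sewing}, placing those with $a\in J$ on the first component. Only vectors $b$ of weight $\gamma_J$ contribute. The one-forms $f_a(z_a)\,dz_a$ are unchanged by rescaling the coordinate, so $\omega_s$ has order at least $e_I(\mu_I)+k$. Hence
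\begin{equation}\label{E:order}
o_J\geq k+h(\mu_I)-h(\gamma_J),
\end{equation}
and \eqref{E:Kac} gives the claim.

\emph{Case 2: $I=\{i\}$ or $I=[n-1]$.}
If $I=\{i\}$, the currents with $a\in J$ approach $z_i$. Expanding them there produces vectors of weight $\gamma_J$ in $H_{\lambda_i}$. A vector of depth $k'$ comes with $y_J^{k'}$ times a logarithmic form. If $I=[n-1]$, the currents with $a\notin J$ approach $\infty$. In the same way they produce vectors of weight $-\gamma_J$ in $H_{\lambda_n}$, and this weight occurs at the same depths as $\gamma_J$ does in $H_{\lambda_n^*}$. In both situations \eqref{E:order} holds and $\gamma_J\neq\mu_I$. So $o_J>0$.

\emph{Case 3: $I=\emptyset$.}
The colliding currents produce vectors of weight $\gamma_J=-\beta$ in the vacuum module, where $\beta$ is a sum of at least two simple roots. The depth $k'$ term has order $k'-|J|$ in $y_J$. The form $\bigwedge_{a\in J}dz_a$ has logarithmic order $|J|-1$, because the center of the cluster is one of the variables. Therefore
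\[
2\kappa\, o_J\geq2\kappa(k-1)-(\beta,\beta)+2(\beta,\rho).
\]
Clearly $k\geq1$. If $k=1$, then $\beta$ is a non-simple positive root, and so $2(\beta,\rho)>(\beta,\beta)$.

Suppose $k\geq2$, and put $c=\min(k,\ell)$. Since $\beta$ is a sum of at most $k$ roots, $(\beta,\beta)\leq2k^2$. Also $(\beta,\beta)\leq2\ell k$, since no weight of an integrable highest weight module has larger norm than the highest weight \cite[Proposition 11.4]{Kac}. Using $\kappa\geq c+2$, we get
\[
2\kappa(k-1)-(\beta,\beta)\geq2(c+2)(k-1)-2ck=2(2k-2-c)\geq0 .
\]
As $(\beta,\rho)>0$, we conclude that $o_J>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:potential}]
We begin with a uniform estimate. The map $\pi$ is log smooth. So $\pi^{-1}(o)$ is covered by finitely many polydiscs, with coordinates including the relevant $y_J$, in which
\[
x_I=\prod_{J\cap[n-1]=I}y_J\qquad(I\in\cT)
\]
and $\pi$ is a coordinate projection in the remaining variables. In one such chart, the sets $J$ lying over a given $I\in\cT$ are nested, so their weights $\gamma_J$ are distinct.

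Let $s$ be a non-zero section of $\bV_{\vec\mu}$. For each $I\in\cT$, choose one set $J_I$ over $I$ in the chart, taking the one with $\gamma_J=\mu_I$ if there is one. The relative logarithmic canonical bundle is generated by the wedge product of the forms $\dlog y_J$ with $J\notin\{J_I\}$ and the differentials of the non-boundary fiber coordinates. By Lemma \ref{L:order}, $\eta_s$ is this generator times $\prod_Jy_J^{o_J}$ times a bounded function. Moreover, $o_J>0$ for all $J\notin\{J_I\}$.

By \eqref{E:ordPhi}, $\log|\Phi_{\vec\mu}|$ is a bounded function plus a linear combination of those $\log|y_J|$ for which $\gamma_J\neq\mu_I$. All of these have $o_J>0$. For $\epsilon>0$ and $j\geq 0$, the function $|y|^{\epsilon}\,\bigl|\log|y|\bigr|^j$ is bounded on the unit disc and is integrable against $|\dlog y|^2$. Hence
\begin{equation}\label{E:bound}
\int_{\CC^A}\Bigl(1+\bigl(\log|\Phi_{\vec\mu}|\bigr)^2\Bigr)\,|\eta_s|^2\quad\text{is bounded near $o$.}
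\end{equation}
Taking $o\in M_{0,n}$, we see that the integrals in Construction \ref{C:SV} converge. By dominated convergence in the same charts, they are continuous on $\Conf$.

To prove (1), restrict to a complex line in $\CC^{n-1}$ meeting $\Conf$. The exponents of $\Phi$ are rational, so $\Phi$ becomes single-valued on a finite cover of the pulled back family $\pi$. Resolve this cover together with its boundary. After removing finitely many points of the line, we obtain a smooth projective family with a relative simple normal crossing boundary. The pullback of $\widetilde\omega_s$ is logarithmic, and $\Phi^{-1}\widetilde\omega_s$ is closed and square-integrable on fibers. By Lemma \ref{L:subharmonic}, $\|s\|^2$ is locally constant and $u_s$ is subharmonic away from the removed points. By continuity, the same holds at those removed points that lie in $\Conf$. This proves (1).

For (2), take $s\in\bV_{\vec\mu}$ and $s'\in\bV_{\vec\mu'}$, with orders $o_J$ and $o'_J$, and suppose $\mu_{I_0}\neq\mu'_{I_0}$. Then $o_J+o'_J>0$ for every $J$ over $I_0$. In each chart, $o_J+o'_J$ vanishes for at most one $J$ over any other $I\in\cT$, and for no horizontal $J$. So we can factor a small positive power of $|x_{I_0}|$ out of $\eta_s\wedge\bar\eta_{s'}$, and estimate the rest as before. This shows that the inner product of $s$ and $s'$ tends to zero with $x_{I_0}$. It is constant by (1), so it vanishes.

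For (3), expand $u_s$ in the components $s_{\vec\mu}$. In the term indexed by $(\vec\mu,\vec\mu')$, substitute
\[
\log|\Phi|^2=\log|\Phi_{\vec\mu}|^2+\sum_{I\in\cT}e_I(\mu_I)\log|x_I|^2 .
\]
The first summand contributes a bounded function, by \eqref{E:bound} and the Cauchy--Schwarz inequality. By (2), the second contributes zero if $\vec\mu\neq\vec\mu'$, and it contributes $\|s_{\vec\mu}\|^2\sum_Ie_I(\mu_I)\log|x_I|^2$ if $\vec\mu=\vec\mu'$.
\end{proof}

\begin{remark}\label{R:semisimple}
Theorem \ref{T:main} holds for semisimple $\g$ with a positive level on each simple factor. We need this only for $\fso_4$. The function $h$ is then the sum, and $\Phi$ the product, of those of the factors. The inequalities \eqref{E:Kac} add up, so only Case 3 of Lemma \ref{L:order} requires a comment. There $o_J+1$ is bounded below by a sum of contributions, one from each simple factor represented in $J$. A factor contributes $1$ if it has one point in $J$, and more than $1$ if it has several. Since $|J|\geq2$, we again have $o_J>0$.
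\end{remark}

\end{document}
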